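\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Div}{div}

\title{The Geography of Polar Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to a common factor, the polar degrees of irreducible projective varieties are exactly the log-concave sequences without internal zeros. Away from the boundary of this region, the factor is unnecessary for all sufficiently large sequences. Hence asymptotically all positive log-concave integer sequences of a given length are the polar degrees of an irreducible hypersurface. The varieties are built from unit spheres of nested $p$-norms and from joins with superelliptic curves.
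\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subsetneq\PP^n$ be an irreducible variety of dimension $d$ over an algebraically closed field of characteristic $0$. Its conormal variety $\Con(X)\subseteq\PP^n\times(\PP^n)^*$ records the points of $X$ together with their tangent hyperplanes. The bidegrees of $\Con(X)$ are the \emph{polar degrees} $\mu_0(X),\dots,\mu_d(X)$. The first is the degree of $X$, and the last nonzero one is the degree of the dual variety $X^\vee$. They determine the Chern--Mather degrees \cite{Pie88} and the generic Euclidean distance degree \cite{DHOST}, and they govern linear optimization on $X$ \cite{MRWW}.

Briand, Kayser and Weigert \cite{BKW} recently computed these numbers for the reciprocal linear space $L^{-1}$ of a $d$-dimensional linear space $L$ with matroid $M$. In terms of the reduced characteristic polynomial, their formula reads
\begin{equation}\label{eq:BKW}
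\sum_{k=0}^d\mu_k(L^{-1})\,t^k=(-2t-1)^d\,\overline{\chi}_M\Big(\frac{2t}{2t+1}\Big).
\end{equation}
Polar degrees are always \emph{log-concave}, that is, $\mu_k^2\geq\mu_{k-1}\mu_{k+1}$. So \eqref{eq:BKW} gives inequalities for realizable matroids but, as pointed out in \cite{BKW}, no new ones. Characteristic polynomials are known to satisfy sharper inequalities than log-concavity \cite{DLM}, and one may hope that conormal geometry forces further constraints. This leads to the following existence problem.

\begin{question}\label{q:main}
Which sequences of integers are the polar degrees of an irreducible projective variety?
\end{question}

The closest earlier result is due to Huh \cite[Theorem 21]{Huh12}. Up to a common factor, the bidegrees of \emph{arbitrary} irreducible subvarieties of a product of two projective spaces are the log-concave sequences without internal zeros. For $\PP^2\times\PP^2$ he also solved the problem without the factor \cite{Huh13}. Conormal varieties are much more special. They are integral varieties of a contact form, and each is determined by either of its two projections. For instance, one cannot raise the coordinates of one factor to a power and leave the other alone. We show that this rigidity is nevertheless invisible in the ratios of the polar degrees.

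\begin{maintheorem}\label{thm:rays}
Let $0\leq d<n$, and let $a_0,\dots,a_d$ be nonnegative integers with $a_0>0$. There is an irreducible $d$-dimensional variety $X\subseteq\PP^n$ whose polar degrees are proportional to $(a_0,\dots,a_d)$ if and only if this sequence is log-concave and has no internal zeros.
\end{maintheorem}

Thus every homogeneous inequality valid for all polar degrees is valid for all such sequences. Our main theorem removes the proportionality factor.

\begin{maintheorem}\label{thm:exact}
For every $r\geq1$ and $\varepsilon>0$ there is a number $N$ with the following property. Let $a_0,\dots,a_r$ be positive integers such that
\[
a_0\geq N,\qquad \varepsilon\leq\frac{a_k}{a_{k-1}}\leq\frac1\varepsilon\quad(0<k\leq r),\qquad a_k^2\geq(1+\varepsilon)\,a_{k-1}a_{k+1}\quad(0<k<r).
\]
Then there is an irreducible hypersurface $X\subseteq\PP^{r+1}$ with $\mu_k(X)=a_k$ for all $k$.
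\end{maintheorem}

Cones over $X$ realize the same sequence, padded with zeros, in every larger dimension. Neither of the first two hypotheses can be dropped, because $\mu_1\leq\mu_0(\mu_0-1)$ for every variety. The theorem shows that polar degrees satisfy no congruences, and it answers Question~\ref{q:main} outside a set of density zero.

\begin{corollary}\label{cor:count}
Fix $r\geq1$. Among the log-concave sequences in $\{1,\dots,T\}^{r+1}$, the proportion that are the polar degrees of an irreducible hypersurface in $\PP^{r+1}$ tends to $1$ as $T\to\infty$. Their number is asymptotic to
\[
\frac{2^r}{(r+1)\,((r+1)!)^2}\binom{2r+2}{r}\,T^{r+1}.
\]
\end{corollary}

For $r\geq3$ we do not know of an earlier statement like Theorem~\ref{thm:exact}, even for arbitrary subvarieties of $\PP^r\times\PP^r$; see Corollary~\ref{cor:huh}.

The varieties behind Theorem~\ref{thm:rays} are explicit. For rational $p_1\geq\dots\geq p_r>1$, define a nested norm (see for example \cite{SB10}) recursively by
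\begin{equation}\label{eq:norm}
\|(x_1,\dots,x_{r+1})\|_{p_1,\dots,p_r}=\big(|x_1|^{p_1}+\|(x_2,\dots,x_{r+1})\|_{p_2,\dots,p_r}^{p_1}\big)^{1/p_1}.
\end{equation}
The Zariski closure of the positive part of its unit sphere has polar degrees
\[
\mu_k=\mu_0\,(p_1-1)\cdots(p_k-1).
\]
From there, the proof of Theorem~\ref{thm:exact} has three steps.
\begin{enumerate}[label=\arabic*.]
\item We attach a local polynomial to certain points of an external join $Y$. It is the polar polynomial of the tangent cone (Section~\ref{sec:local}).
\item We join $Y$ with a superelliptic curve that passes through such points many times. The resulting polar degrees are affine-linear in the numbers of passages (Section~\ref{sec:join}).
\item We take for $Y$ the join of a nested sphere with plane curves. Some points of $Y$ then move the polar degrees through an open cone, while others adjust them by single units (Section~\ref{sec:cone}).
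\end{enumerate}

Section~\ref{sec:prelim} collects background, establishes an intersection formula used in both proofs, and proves Theorem~\ref{thm:rays}. Section~\ref{sec:proof} carries out the three steps. Section~\ref{sec:consequences} contains the proof of Corollary~\ref{cor:count} and applications to correspondences and matroids.

\section{Preliminaries and nested spheres}\label{sec:prelim}

The ground field $\KK$ is algebraically closed of characteristic $0$. Varieties are reduced and irreducible, and $\langle\cdot,\cdot\rangle$ is the pairing of a vector space with its dual.

\subsection{Polar degrees and conormal varieties}

Let $X\subsetneq\PP^n$ have dimension $d$. Then $\Con(X)$ is the closure of the set of pairs $(x,y)$ such that $x$ is a smooth point of $X$ and the hyperplane $y$ contains $T_xX$. It has dimension $n-1$. With $h_1,h_2$ the two hyperplane classes, put
\[
\delta_i(X)=\int_{\Con(X)}h_1^ih_2^{n-1-i},\qquad \mu_k(X)=\delta_{d-k}(X),\qquad \mu_X(t)=\sum_{k=0}^d\mu_k(X)\,t^k .
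\]
We call $\mu_X$ the \emph{polar polynomial} and the list of its nonzero coefficients the \emph{polar sequence}. Note that $d$ is the largest $i$ with $\delta_i(X)\neq0$. We use four standard facts.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} We have $\mu_k(X)>0$ exactly for $0\leq k\leq\dim X+\dim X^\vee-n+1$, and the polar sequence is log-concave; see \cite{Kle86} and \cite[Theorem 21]{Huh12}.
\item\label{P2} A subvariety of $\PP^n\times(\PP^n)^*$ of dimension $n-1$ on which $\langle y,x\rangle$ and $\langle y,\dd x\rangle$ vanish is the conormal variety of its first projection. Consequently, $X^\vee$ has the reversed polar sequence of $X$; see \cite{Kle86} and \cite[Chapter 1]{GKZ}.
\item\label{P3} A general hyperplane section of $X$ has polar degrees $\mu_0(X),\dots,\mu_{d-1}(X)$. A general linear projection to $\PP^{d+1}$ preserves all polar degrees \cite[Section 4]{Pie78}.
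\item\label{P4} For $Y'\subseteq\PP(W')$ and $Y''\subseteq\PP(W'')$, the \emph{external join} $J(Y',Y'')\subseteq\PP(W'\oplus W'')$ has affine cone $\widehat{Y}'\times\widehat{Y}''$. The bi-affine cone over its conormal variety is $\widehat{\Con}(Y')\times\widehat{\Con}(Y'')$, and its polar polynomial is $\mu_{Y'}\mu_{Y''}$ \cite[Section 2.2]{BKW}. Linear spaces and the empty set have polar polynomial $1$. So cones and linear embeddings preserve the polar polynomial.
\end{enumerate}

\begin{lemma}\label{lem:window}
Let $(a_0,\dots,a_m)$ be a polar sequence and let $0\leq i<j\leq m$. Then $(a_i,\dots,a_j)$ is the polar sequence of a hypersurface in $\PP^{j-i+1}$.
\end{lemma}

\begin{proof}
Cut by general hyperplanes down to dimension $j$ and dualize. This gives the sequence $(a_j,\dots,a_0)$. Cut down to dimension $j-i$, project to $\PP^{j-i+1}$ and dualize again. The sections are irreducible by Bertini's theorem, and the result is a hypersurface by \ref{P1}.
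\end{proof}

\subsection{Sweeping along a curve}

Both constructions sweep out a conormal variety by moving another one along a curve. The lemma below computes the resulting bidegrees. It is a two-ideal variant of the familiar computation on a deformation to the normal cone; compare \cite{RT07}.

Let $D$ be a divisor on a smooth variety. On a smooth birational model where the fractional ideal $\OO+\OO(D)$ is invertible, this ideal equals $\OO(D_+)$. Here $D=D_+-D_-$ is the decomposition of the pullback of $D$ into positive and negative parts. Since $\OO(-D_+)+\OO(-D_-)=\OO$, the two parts are disjoint. We always work on such a model and omit pullbacks from the notation.

Let $S$ be a smooth projective variety of dimension $m$ with divisor classes $h_1,h_2$. Let $C$ be a smooth projective curve, and put $F_c=S\times\{c\}$. For finitely many $c\in C$, suppose we are given integers $\kappa_c,\kappa'_c\geq0$ and effective divisors $P_c,Q_c$ on a neighbourhood of $F_c$ in $S\times C$, neither containing $F_c$. We denote their restrictions to $F_c\cong S$ by the same letters. Set
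\[
\alpha=h_1+\sum_c(\kappa_cF_c-P_c)_+,\qquad \beta=h_2+\sum_c(\kappa'_cF_c-Q_c)_+ .
\]

\begin{lemma}\label{lem:sweep}
Assume that $\kappa'_cP_c\leq\kappa_cQ_c$ for every $c$. Then for $i+j=m+1$,
\[
\int\alpha^i\beta^j=\sum_c\int_S\Big(\kappa_c\,h_2^j\sum_{l=0}^{i-1}h_1^{i-1-l}(h_1-P_c)^l+\kappa'_c\,(h_1-P_c)^i\sum_{l=0}^{j-1}h_2^{j-1-l}(h_2-Q_c)^l\Big).
\]
\end{lemma}

\begin{proof}
Write $G_c=(\kappa_cF_c-P_c)_+$ and $G'_c=(\kappa'_cF_c-Q_c)_+$. Both lie over $c$, and they push forward to $\kappa_cF_c$ and $\kappa'_cF_c$ on $S\times C$. Near the fibre over $c$ we have
\[
\alpha=h_1-P_c+\kappa_cF_c+(\kappa_cF_c-P_c)_- .
\]
The class $F_c$ is trivial on this fibre, and the last term is disjoint from $G_c$. So $\alpha$ restricts to $h_1-P_c$ on the support of $G_c$. Likewise, $\beta$ restricts to $h_2-Q_c$ on the support of $G'_c$.

We claim that $\alpha$ also restricts to $h_1-P_c$ on the support of $G'_c$. If $\kappa_c>0$, the hypothesis gives $\kappa_cG'_c\leq\kappa'_cG_c$, so this support lies in that of $G_c$. If $\kappa_c=0$, then either $G'_c=0$, or $P_c=0$ and $\alpha=h_1$ near the fibre.

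Since $h_1^ih_2^j=0$, telescoping gives
\[
\alpha^i\beta^j=\sum_cG_c\,h_2^j\sum_{l=0}^{i-1}h_1^{i-1-l}\alpha^l+\sum_cG'_c\,\alpha^i\sum_{l=0}^{j-1}h_2^{j-1-l}\beta^l .
\]
Insert the restrictions and apply the projection formula.
\end{proof}

\subsection{Nested spheres}

The next construction is a conormal counterpart of the toric examples in \cite{Huh12}. Its building block is the classical duality between Fermat curves with conjugate exponents \cite[Chapter 1]{GKZ}.

\begin{proposition}\label{prop:sphere}
Let $\lambda_1\geq\dots\geq\lambda_r>0$ be rational numbers. There is a hypersurface $X\subseteq\PP^{r+1}$ with $\mu_k(X)=\lambda_1\cdots\lambda_k\deg X$ for $0\leq k\leq r$.
\end{proposition}

\begin{proof}
By induction on $r$ we construct a smooth projective variety $S$ of dimension $r$, vectors $x,y\in\KK(S)^{r+1}$ and effective divisors $A,B$ on $S$ such that
\begin{enumerate}[label=(\alph*)]
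\item $\langle y,x\rangle=1$ and $\langle y,\dd x\rangle=0$;
\item the entries of $x$ generate the fractional ideal $\OO(A)$, and those of $y$ generate $\OO(B)$;
\item $B\leq\lambda_1A$;
\item $\int A^r>0$ and $\int A^{r-k}B^k=\lambda_1\cdots\lambda_k\int A^r$ for $0\leq k\leq r$.
\end{enumerate}
For $r=0$ take a point, with $x=y=1$ and $A=B=0$.

Suppose $S,x,y,A,B$ have been constructed for $\lambda_2,\dots,\lambda_r$. Then $B\leq\lambda_1A$. Write $\lambda_1=b'/b$ with positive integers $b,b'$, and let $C$ be the projective Fermat curve $u^{b+b'}+v^{b+b'}=1$. On $S\times C$ define
\[
\tilde x=(u^b,\;v^bx),\qquad \tilde y=(u^{b'},\;v^{b'}y).
\]
Then $\langle\tilde y,\tilde x\rangle=u^{b+b'}+v^{b+b'}=1$ and
\[
\langle\tilde y,\dd\tilde x\rangle=\frac{b}{b+b'}\,\dd\big(u^{b+b'}+v^{b+b'}\big)+v^{b+b'}\langle y,\dd x\rangle=0,
\]
which is (a).

The functions $u$ and $v$ have the same polar divisor and no common zero, so $u^b\OO+v^b\OO=\OO+v^b\OO$. As $A$ is effective, the entries of $\tilde x$ generate $\OO+v^b\OO(A)$. The same argument applies to $\tilde y$. Hence (b) holds on a smooth model of $S\times C$ with
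\[
\tilde A=(A-b\Div v)_+,\qquad \tilde B=(B-b'\Div v)_+ .
\]
These formulas also give $\tilde B\leq\lambda_1\tilde A$, which is (c).

The function $v$ has $b+b'$ simple zeros, and there are linear equivalences
\[
\tilde A\sim A+\sum_{v(c)=0}(bF_c-A)_+,\qquad \tilde B\sim B+\sum_{v(c)=0}(b'F_c-B)_+ .
\]
Apply Lemma~\ref{lem:sweep} with $(h_1,P_c,\kappa_c)=(B,B,b')$ and $(h_2,Q_c,\kappa'_c)=(A,A,b)$. Its hypothesis is $B\leq\lambda_1A$. We obtain
\[
\int\tilde A^r=(b+b')\,b\int_SA^{r-1},\qquad \int\tilde A^{r-k}\tilde B^k=(b+b')\,b'\int_SA^{r-k}B^{k-1}\quad(k\geq1).
\]
This proves (d) and completes the induction.

Given (a)--(d), the map $([1:x],[-1:y])\colon S\to\PP^{r+1}\times(\PP^{r+1})^*$ is a morphism with hyperplane classes $A$ and $B$. Since $\int A^r>0$, its first component is generically finite onto a hypersurface $X$. By (a) and \ref{P2}, the image of $S$ is $\Con(X)$. So $\int A^{r-k}B^k$ equals $\mu_k(X)$ times the degree of $S\to\Con(X)$.
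\end{proof}

Over $\mathbb{C}$, the positive real points of the Fermat curves parametrize the positive part of the unit sphere of \eqref{eq:norm}, with $p_k=\lambda_k+1$.

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Necessity is \ref{P1}. Conversely, let $a_r$ be the last nonzero term. If $r=0$, take a linear space. Otherwise the ratios $\lambda_k=a_k/a_{k-1}$ for $1\leq k\leq r$ are positive and weakly decreasing, so Proposition~\ref{prop:sphere} applies. By \ref{P4}, a $d$-dimensional cone over the resulting hypersurface, linearly embedded in $\PP^n$, has the same polar polynomial.
\end{proof}

\begin{example}
For $(\lambda_1,\lambda_2)=(3,1)$ we get the quartic surface $x_1^4+(x_2^2+x_3^2)^2=x_0^4$, with polar degrees $(4,12,12)$. This agrees with the classical formula for the dual degree. The surface has two singular points of type $x^4+y^4+z^2$, and each lowers the dual degree $36$ of a smooth quartic by $9+3$.
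\end{example}

\section{Proof of the main theorem}\label{sec:proof}

In Sections~\ref{sec:local} and~\ref{sec:join}, $W$ is a vector space of dimension $n+1$, and $Y\subsetneq\PP(W)$ is a variety of dimension $d$ such that $Y^\vee$ spans $\PP(W^*)$. Let $\overline Y=J(Y,\PP^0)\subseteq\PP(W\oplus\KK)$ be the cone over $Y$. Its conormal variety has dimension $n$ and consists of the points
\[
([w:\omega],[\eta:0])\qquad\text{with }(w,\eta)\in\widehat{\Con}(Y).
\]
By the assumption on $Y^\vee$, the section $\langle\eta,\xi\rangle$ of $h_2$ is nonzero for every nonzero $\xi\in W$.

\subsection{Local polynomials}\label{sec:local}

\begin{definition}\label{def:admissible}
A vector $\xi\in W$ is \emph{admissible}, with \emph{local polynomial} $\nu_\xi$, in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\xi=0$. We put $\nu_\xi=\mu_Y$.
\item $\xi\notin\widehat Y$. We put $\nu_\xi=0$.
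\item $Y=J(Y',Y'')$ for a decomposition $W=W'\oplus W''$, and $\xi\in W'\setminus\{0\}$ is a smooth point of $\widehat Y'$. We put $\nu_\xi=\mu_{Y''}$. We allow $W''=0$, in which case $\nu_\xi=1$.
\end{enumerate}
\end{definition}

The coefficients of $\nu_\xi$ are local polar multiplicities in the sense of L\^e and Teissier \cite{LT81}. We only need the following direct computation.

Let $\xi\neq0$ be admissible. Let $S\to\Con(\overline Y)$ be a resolution on which the entries of $w+\omega\xi$ cut out a divisor $E$, possibly zero. Put
\[
I_i(E)=\int_S(h_1-E)^ih_2^{n-i}\quad\text{for }0\leq i\leq n,
\]
and $I_i(E)=0$ for all other $i$. By \ref{P4}, $I_i(0)$ is the coefficient of $t^{d+1-i}$ in $\mu_Y$.

\begin{lemma}\label{lem:local}
We have $h_1E=0$ and $2E\leq\Div\langle\eta,\xi\rangle$. Moreover, $I_i(E)$ is the coefficient of $t^{d+1-i}$ in $\mu_Y-\nu_\xi$.
\end{lemma}

\begin{proof}
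In case (ii) we have $E=0$, so assume (iii). The divisor $E$ lies over the single point $[\xi:-1]$, hence $h_1E=0$. We work in the chart $\omega=-1$ and write $w=(w',w'')$ and $\eta=(\eta',\eta'')$. In this chart $\Con(\overline Y)$ is $\widehat{\Con}(Y')\times\widehat{\Con}(Y'')$, projectivized in $\eta$ only, and $E$ is defined by $w'-\xi$ and $w''$.

Near $w'=\xi$, the first factor is the conormal bundle of the smooth variety $\widehat Y'$. So $\eta'$ is a regular linear combination of the differentials $\dd f(w')$ of local equations $f$ of $\widehat Y'$. Since $f(w')=f(\xi)=0$, Taylor's formula shows that $\langle\dd f(w'),\xi-w'\rangle$ lies in the square of the ideal of $\xi$. The same is then true of $\langle\eta,\xi\rangle=\langle\eta',\xi-w'\rangle$. This proves the inequality.

The normal cone of the first factor along $w'=\xi$ is $T\times T^\perp$, where $T=T_\xi\widehat Y'$. The second factor is homogeneous in $w''$, so it is its own normal cone along $w''=0$. The normal cone of the product is the product of these. Hence the blowup of $\Con(\overline Y)$ along $w=\xi$ has exceptional divisor $\Con(Z)$, where $Z=J(\PP(T),Y'')$. The classes $h_1-E$ and $h_2$ restrict to its two hyperplane classes. Here $\dim Z=d$ and $\mu_Z=\nu_\xi$.

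For $1\leq i\leq n$, the relation $h_1E=0$ and the projection formula give
\[
I_i(0)-I_i(E)=\int_SE\,(h_1-E)^{i-1}h_2^{n-i}=\delta_{i-1}(Z),
\]
which is the coefficient of $t^{d+1-i}$ in $\nu_\xi$. For all other $i$, both $I_i(0)-I_i(E)$ and this coefficient vanish.
\end{proof}

\subsection{Joins with a curve}\label{sec:join}

Fix an odd integer $q\geq3$. For $e\in\{1,2\}$ and polynomials $\mu,\nu$, define
\[
g_e(\mu,\nu)=\big(e+q(e+1)t\big)\,\mu+\big(q+(q+e)t\big)(\mu-\nu).
\]
The reason for allowing two values of $e$ is the identity
\begin{equation}\label{eq:difference}
g_1(\mu,\nu)-g_1(\mu,0)-g_2(\mu,\nu)+g_2(\mu,0)=t\,\nu .
\end{equation}

\begin{proposition}\label{prop:join}
Let $\xi_1,\dots,\xi_K$ be admissible vectors, not all zero and not necessarily distinct, and let $e_1,\dots,e_K\in\{1,2\}$. There is a variety $X\subseteq\PP(W\oplus\KK^2)$ with
\[
\mu_X=-2qt\,\mu_Y+\sum_{l=1}^Kg_{e_l}(\mu_Y,\nu_{\xi_l}).
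\]
\end{proposition}

\begin{proof}
\emph{Step 1: the curve.}
Put $D=\sum_le_l$, and let $K'$ be the number of nonzero $\xi_l$. Choose distinct $\sigma_1,\dots,\sigma_K\in\KK$ and then general $\rho_1,\dots,\rho_D\in\KK$. On $\PP^1$ with coordinate $\tau$, set
\[
\phi(\tau)=\sum_{l=1}^K\frac{\xi_l}{\tau-\sigma_l},\qquad f(\tau)=\frac{\prod_l(\tau-\sigma_l)^{e_l}}{\prod_j(\tau-\rho_j)} .
\]
The form $\dd f/f$ has $K+D$ simple poles, hence $K+D-2$ zeros counted with multiplicity. Since $\phi$ is nonconstant and the $\rho_j$ are general, none of these zeros is a zero of $\dd\phi$, and the vectors $\phi(\rho_j)$ are distinct. The fibre of $(\phi,f)$ through $\rho_1$ is therefore a single reduced point, so $(\phi,f)$ is birational onto its image.

Let $C$ be the smooth projective model of the curve $s^q=f(\tau)$. It is irreducible because $f$ has a simple pole. As $q$ is odd, $C\to\PP^1$ is totally ramified over the $\sigma_l$ and the $\rho_j$. It is unramified elsewhere, including over $\infty$. The map $(\phi,s)$ from $C$ is birational onto its image.

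Let $c_l\in C$ be the point over $\sigma_l$. Let $\psi$ be a general linear combination of $1$, $s$ and the entries of $\phi$. It has a pole of order $q$ at each $c_l$ with $\xi_l\neq0$, a simple pole over each $\rho_j$, and no other poles. Its $qK'+D$ zeros are simple and do not lie over zeros or poles of $\dd f/f$.

\emph{Step 2: the conormal variety.}
If $\xi_l\neq0$, then $\xi_l^\circ=(\phi/\psi)(c_l)$ is a nonzero multiple of $\xi_l$. It is admissible with the same local polynomial. Choose a resolution $S\to\Con(\overline Y)$ on which each $w+\omega\xi^\circ_l$ cuts out a divisor $E_l$. With $\theta=\omega/\psi$ and $\phi'=\dd\phi/\dd s$, define on $S\times C$
\[
x=\big(w+\theta\phi,\ \theta s,\ \theta\big),\qquad y=\big(\eta,\ -\langle\eta,\phi'\rangle,\ \langle\eta,s\phi'-\phi\rangle\big).
\]
The vector $y$ annihilates $(w,0,0)$, $(\phi,s,1)$ and their differentials. Hence $\langle y,x\rangle=0$ and $\langle y,\dd x\rangle=0$.

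The rational map $([x],[y])$ is generically injective. Indeed, its value determines $s$ and $[\eta]$, and then $\langle\eta,\phi\rangle$ for a chosen representative $\eta$. On a general fibre of $s$, the function $\phi$ takes distinct values. A general $\eta\in Y^\vee$ separates these, because $Y^\vee$ spans $\PP(W^*)$. So the point of $C$ is determined, and then so is $[w:\omega]$. By \ref{P2}, the $(n+1)$-fold $S\times C$ maps birationally onto the conormal variety of some $X\subseteq\PP(W\oplus\KK^2)$. Geometrically, $X$ is the union of the lines joining $Y$ to the curve $[\phi:s:1]$.

\emph{Step 3: the base ideals.}
The entries of $x$ and $y$ are rational sections of $h_1$ and $h_2$. In local trivializations of these line bundles they generate fractional ideals $\mathfrak a$ and $\mathfrak b$. We determine them near $F_c$, writing $z$ for a local parameter of $C$ at $c$. Recall that the entries of $(w,\omega)$ generate $\OO$, as do the entries of $\eta$.

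\begin{enumerate}[label=(\Alph*)]
\item Let $c=c_l$ with $\xi_l\neq0$. Then $\tau-\sigma_l$ and $1/\psi$ have order $q$, the function $s$ has order $e_l$, and $\phi/\psi\equiv\xi_l^\circ$ modulo $z^q$. Thus
\[
\mathfrak a=(w+\omega\xi^\circ_l,\ \omega z^q)=\OO(-E_l)+z^q\OO=z^q\big(\OO+\OO(qF_c-E_l)\big),
\]
where we used that $\omega$ is a unit along $E_l$. Next, $\dd\tau/\dd s$ has order $q-e_l>0$. So, up to regular terms, $\phi$ and $\phi'$ are $\xi_l$ times functions with poles of orders $q$ and $q+e_l$. Thus
\[
\mathfrak b=\OO+\OO\big((q+e_l)F_c-Q_c\big),\qquad Q_c=\Div\langle\eta,\xi_l\rangle .
\]
We put $(\kappa_c,P_c,\kappa'_c)=(q,E_l,q+e_l)$. By Lemma~\ref{lem:local}, $(q+e_l)E_l\leq2qE_l\leq qQ_c$.

\item Let $c$ be a zero of $\psi$. Then $\mathfrak a=(w,\omega/z)=\OO+\OO(F_c-\Div\omega)$ and $\mathfrak b=\OO$. We put $(\kappa_c,P_c)=(1,\Div\omega)$ and $(\kappa'_c,Q_c)=(0,0)$.

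\item Let $c$ lie over a zero of $\dd f/f$, of order $\kappa'_c$. Then $\mathfrak a=\OO$. Since $q\,\dd s/s=\dd f/f$, the vector $z^{\kappa'_c}\phi'$ is regular and nonzero at $c$. Thus
\[
\mathfrak b=\OO+\OO(\kappa'_cF_c-Q_c),\qquad Q_c=\Div\langle\eta,z^{\kappa'_c}\phi'\rangle .
\]
We put $(\kappa_c,P_c)=(0,0)$. These $\kappa'_c$ add up to $q(K+D-2)$.
\end{enumerate}

At every other point we have $\mathfrak a=\mathfrak b=\OO$. For $\mathfrak a$, the vector $(\phi,s,1)/\psi$ is regular there and one of its last two entries is a unit. For $\mathfrak b$, the vectors $\phi$, $\phi'$ and $s\phi'$ are regular. At the ramification points this follows because $\dd\tau/\dd s$ has order $q-e_l$ over $\sigma_l$ and order $q+1$ over $\rho_j$.

\emph{Step 4: the bidegrees.}
The data above satisfy the hypothesis of Lemma~\ref{lem:sweep}. With $\alpha,\beta$ as in that lemma and $F$ the class of a fibre, the hyperplane classes of $[x]$ and $[y]$ are numerically $\alpha-qK'F$ and $\beta$. For $i+j=n+1$ we get
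\[
\delta_i(X)=\int\alpha^i\beta^j-i\,qK'\,I_{i-1}(0).
\]
We have $Q_c\sim h_2$ in (A) and (C), $P_c\sim h_1$ in (B), and $h_1E_l=0$. So a point $c$ contributes the following to $\int\alpha^i\beta^j$:
\[
\begin{array}{ll}
\text{(A)}& q(i-1)\,I_{i-1}(0)+q\,I_{i-1}(E_l)+(q+e_l)\,I_i(E_l),\\[2pt]
\text{(B)}& I_{i-1}(0),\\[2pt]
\text{(C)}& \kappa'_c\,I_i(0).
\end{array}
\]
Adding up gives
\[
\delta_i(X)=D\,I_{i-1}(0)+q(K+D-2)\,I_i(0)+\sum_{\xi_l\neq0}\big(q\,I_{i-1}(E_l)+(q+e_l)\,I_i(E_l)\big).
\]
By Lemma~\ref{lem:local}, this is the coefficient of $t^{d+2-i}$ in
\[
\big(D+q(K+D-2)t\big)\,\mu_Y+\sum_{l=1}^K\big(q+(q+e_l)t\big)(\mu_Y-\nu_{\xi_l}),
\]
which is the polynomial in the statement. Its constant term is positive, since $\nu_\xi(0)\leq\mu_Y(0)$ for admissible $\xi$. Hence $\dim X=d+2$, and the polynomial is $\mu_X$.
\end{proof}

\begin{example}
Let $Y$ be the conic $x_0x_2=x_1^2$, so that $\mu_Y=2+2t$. Take $q=3$, $K=e_1=1$ and $\xi_1=(1,0,0)$, with local polynomial $1$. After a linear change of coordinates, $X$ is the threefold $x_3^3(x_0x_2-x_1^2)=x_2x_4^4$, and the proposition gives $\mu_X=5+12t+8t^2$. Indeed, a general plane section is a quintic with one singular point, of type $x^3=y^4$, so its class is $20-8$. The dual variety is a toric surface whose polygon has vertices $(0,0),(2,0),(0,4)$, so its degree is $8$.
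\end{example}

\subsection{Filling the cone}\label{sec:cone}

We need a standard fact about semigroups; compare \cite{Kho92}.

\begin{lemma}\label{lem:semigroup}
Let $G\subseteq\ZZ^{r+1}$ be a finite set that generates $\ZZ^{r+1}$ as a group. There is $v_0\in\ZZ^{r+1}$ such that every lattice point of $v_0+\operatorname{cone}(G)$ is a combination of all elements of $G$ with positive integer coefficients.
\end{lemma}

\begin{proof}
A lattice point of $\operatorname{cone}(G)$ is a nonnegative integer combination of $G$ plus a lattice point of the bounded set $\sum_{g\in G}[0,1]g$. Write each of the finitely many lattice points of this set as an integer combination of $G$. Let $B$ be an integer exceeding the absolute values of all coefficients that occur, and take $v_0=B\sum_{g\in G}g$.
\end{proof}

Let $\mathcal L\subseteq\RR_{>0}^{r+1}$ be the open set of vectors $a$ with $a_k^2>a_{k-1}a_{k+1}$ for $0<k<r$. We identify a vector $a$ with the polynomial $\sum_ka_kt^k$. For a polynomial $g$, let $\pi(g)\in\RR^{r+1}$ be the vector of its coefficients of $t,\dots,t^{r+1}$.

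\begin{proposition}\label{prop:cone}
Let $r\geq1$. Every $v\in\mathcal L$ has a neighbourhood, stable under positive scaling, in which all but finitely many lattice points are polar sequences of hypersurfaces in $\PP^{r+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: auxiliary curves.}
Let $q\geq3$ be odd, and let $\ell_1,\dots,\ell_{r+1}\geq q$ be distinct primes. Let $Z_j\subseteq\PP^2$ be the dual of a smooth plane curve of degree $\ell_j$, so that $\mu_{Z_j}=\ell_j(\ell_j-1+t)$. For $R\subseteq\{1,\dots,r+1\}$ put $\zeta_R=\prod_{j\in R}\mu_{Z_j}$, and let $\zeta$ be the product of all $\mu_{Z_j}$.

Fix $k\leq r$. The $\zeta_R$ with $|R|=k$ have degree $k$, and their leading coefficients $\prod_{j\in R}\ell_j$ have greatest common divisor $1$. By induction on $k$,
\begin{equation}\label{eq:generate}
\text{the $\zeta_R$ with $|R|\leq r$ generate the group $\ZZ[t]_{\leq r}$.}
\end{equation}
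Let $\Gamma$ be the finite set of polynomials $g_e(\zeta,\nu)$, where $e\in\{1,2\}$ and $\nu$ is $0$ or one of the $\zeta_R$.

\emph{Step 2: the nested sphere.}
For $\gamma\in\RR[t]_{\leq r+2}$ consider the endomorphism $T_\gamma\colon a\mapsto\pi(a\gamma)$ of $\RR^{r+1}$. Let $\mathcal U$ be the set of $\gamma$ such that $T_\gamma$ is invertible and $T_\gamma^{-1}v\in\mathcal L$. This set is open and stable under positive scaling. It contains $t$, since $T_t$ is the identity. Now
\[
\frac{g_1(\zeta,\zeta)}{2q\,\zeta(0)}=\Big(t+\frac1{2q}\Big)\prod_{j=1}^{r+1}\Big(1+\frac{t}{\ell_j-1}\Big)
\]
tends to $t$ as $q\to\infty$. Fix $q$ and the primes so that $g_1(\zeta,\zeta)\in\mathcal U$. Then $\mathcal U$ also contains a combination $\gamma_0$ of all elements of $\Gamma$ with positive real coefficients.

Put $a=T_{\gamma_0}^{-1}v\in\mathcal L$. Then $v$ is a positive combination of the vectors $\pi(a\gamma)$, $\gamma\in\Gamma$. These vectors span $\RR^{r+1}$. Indeed, the span of $\Gamma$ contains $t\,\RR[t]_{\leq r}$ by \eqref{eq:difference} and \eqref{eq:generate}, and $a$ is a unit modulo $t^{r+1}$. Therefore
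\begin{equation}\label{eq:interior}
\text{$v$ lies in the interior of $\operatorname{cone}\{\pi(a\gamma):\gamma\in\Gamma\}$.}
\end{equation}
With $v$ and $\Gamma$ fixed, \eqref{eq:interior} is an open condition on $a$ and is invariant under positive scaling of $a$. So we may perturb $a$ to a rational point of $\mathcal L$ and rescale it. By Proposition~\ref{prop:sphere}, we may thus assume that $a=\mu_{X_0}$ for a hypersurface $X_0\subseteq\PP^{r+1}$.

\emph{Step 3: the semigroup.}
Let $Y$ be the external join of $X_0,Z_1,\dots,Z_{r+1}$, so that $\mu_Y=a\zeta$. By \ref{P4}, $Y^\vee$ is the join of the duals of the factors. These are nonlinear hypersurfaces, so $Y^\vee$ spans its ambient space. The following polynomials occur as local polynomials of admissible vectors:
\begin{itemize}
\item $a\zeta$ and $0$, by cases (i) and (ii) of Definition~\ref{def:admissible};
\item $a\zeta_R$ for $|R|\leq r$, taking for $Y'$ the join of the $Z_j$ with $j\notin R$;
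\item $\zeta_R$ for $|R|\leq r$, taking for $Y'$ the join of $X_0$ and the $Z_j$ with $j\notin R$.
\end{itemize}
Let $G$ be the family of vectors $\pi(g_e(\mu_Y,\nu))$, with $e\in\{1,2\}$ and $\nu$ in this list. Since $g_e(a\zeta,a\nu)=a\,g_e(\zeta,\nu)$, the first two items and \eqref{eq:interior} show that $v$ lies in the interior of $\operatorname{cone}(G)$. By the third item and \eqref{eq:difference}, the group generated by $G$ contains $\pi(t\zeta_R)$ for $|R|\leq r$. By \eqref{eq:generate}, this group is $\ZZ^{r+1}$.

Take $v_0$ from Lemma~\ref{lem:semigroup} and put $v_1=v_0-\pi(2qt\,\mu_Y)$. By that lemma and Proposition~\ref{prop:join}, every lattice point of $v_1+\operatorname{cone}(G)$ has the form $(\mu_1(X),\dots,\mu_{r+1}(X))$ for some variety $X$. If its entries are positive, it is the polar sequence of a hypersurface in $\PP^{r+1}$ by Lemma~\ref{lem:window}.

Finally, choose a closed ball around $v$ that lies in $\mathcal L$ and in the interior of $\operatorname{cone}(G)$. Outside a bounded set, the cone over this ball is contained in $v_1+\operatorname{cone}(G)$.
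\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The real vectors with $a_0=1$ that satisfy the inequalities involving $\varepsilon$ form a compact subset of $\mathcal L$. Cover it by finitely many neighbourhoods from Proposition~\ref{prop:cone}. Together they contain only finitely many exceptional lattice points. Take $N$ larger than the first coordinate of each of these.
\end{proof}

\section{Consequences and further directions}\label{sec:consequences}

\subsection{Counting polar sequences}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $V$ be the volume of the semialgebraic set of log-concave vectors in $(0,1]^{r+1}$. The number of log-concave sequences in $\{1,\dots,T\}^{r+1}$ is asymptotic to $VT^{r+1}$. The subsets cut out by $a_0\geq\varepsilon$ and by the inequalities involving $\varepsilon$ in Theorem~\ref{thm:exact} have volumes tending to $V$ as $\varepsilon\to0$. For fixed $\varepsilon$ and large $T$, all lattice points in the $T$-th dilate of such a subset are polar sequences. This proves the first claim.

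To compute $V$, substitute $a_k=\exp(-z_k)$. Then $V$ is the integral of $\exp(-\sum_kz_k)$ over all nonnegative convex sequences $z$. Those with minimum at position $j$ are parametrized unimodularly by
\[
z_k=s_0+\sum_{i=1}^js_i\max(i-k,0)+\sum_{i=1}^{r-j}s'_i\max(k-r+i,0),\qquad s_i,s_i'\geq0 .
\]
In $\sum_kz_k$, the variable $s_0$ has coefficient $r+1$, while $s_i$ and $s'_i$ have coefficient $\binom{i+1}2$ for $i\geq1$. Hence
\[
V=\frac1{r+1}\sum_{j=0}^r\frac{2^r}{j!\,(j+1)!\,(r-j)!\,(r-j+1)!}=\frac{2^r}{(r+1)((r+1)!)^2}\binom{2r+2}{r},
\]
by Vandermonde's identity.
\end{proof}

\begin{example}
For $r=2$ we find $V=5/9$. So the triples (degree, class of a general plane section, dual degree) of irreducible surfaces in $\PP^3$ whose dual is a surface have density $5/9$ among all triples of positive integers.
\end{example}

In each dimension, Piene's formula \cite{Pie88} relates polar degrees and Chern--Mather degrees by an invertible integer matrix. Theorems~\ref{thm:rays} and~\ref{thm:exact} therefore describe the Chern--Mather degrees of irreducible projective varieties with the same precision.

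\subsection{Correspondences and matroids}

Forgetting the contact structure, we can remove the factor from Huh's theorem in the same range.

\begin{corollary}\label{cor:huh}
Under the hypotheses of Theorem~\ref{thm:exact}, the class $\sum_ka_k[\PP^{r-k}\times\PP^k]$ is the class of an irreducible subvariety of $\PP^r\times\PP^r$.
\end{corollary}

\begin{proof}
Let $X$ be as in Theorem~\ref{thm:exact}, and project both factors of $\PP^{r+1}\times(\PP^{r+1})^*$ from general points. This gives a finite morphism $\Con(X)\to\PP^r\times\PP^r$ that preserves the hyperplane classes. A general point of $\Con(X)$ shares its image in the first $\PP^r$ with finitely many others. These points have distinct images in $X^\vee$, because $\Con(X)\to X^\vee$ is birational, and a general second projection keeps them distinct. So the morphism is birational onto its image.
\end{proof}

The right-hand side of \eqref{eq:BKW} makes sense for matroids that are not realizable. Up to a factor, it is still the polar polynomial of a variety.

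\begin{corollary}
For every loopless matroid $M$ of rank $d+1$, a positive multiple of $(-2t-1)^d\,\overline\chi_M\big(\frac{2t}{2t+1}\big)$ is the polar polynomial of a hypersurface in $\PP^{d+1}$.
\end{corollary}

\begin{proof}
Write $\overline\chi_M(1+s)=\sum_i(-1)^ib_is^{d-i}$, where $b_0=1$. The polynomial in question equals $\sum_ib_i(1+2t)^i$. The $b_i$ form the $h$-vector of the broken circuit complex, which is nonnegative, log-concave and has no internal zeros \cite[Section 1.3]{ADH}. These properties survive the substitution $t\mapsto1+t$ \cite[Corollary 8.4]{Bre94} and the scaling $t\mapsto2t$. Now apply Theorem~\ref{thm:rays}.
\end{proof}

In particular, no homogeneous inequality valid for all polar degrees can obstruct the realizability of a matroid through \eqref{eq:BKW}.

\begin{remark}
Two parts of Question~\ref{q:main} remain open. First, we have not made the threshold $N$ explicit, and for sequences with $a_k^2=a_{k-1}a_{k+1}$ for some $k$ we only realize a multiple. Second, our varieties are in general singular, and the answer for smooth varieties must be different. Applying the Riemann--Hurwitz formula to a general curve section shows that smooth varieties satisfy the additional inequality $\mu_1\geq2\mu_0-2$.
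\end{remark}

\end{document}
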